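\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\CA}{\mathcal A}
\newcommand{\CG}{\mathcal G}
\newcommand{\CK}{\mathcal K}
\newcommand{\CN}{\mathcal N}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CW}{\mathcal W}
\newcommand{\CX}{\mathcal X}
\newcommand{\gate}{\mathfrak g}

\title[Extensions of geometrically finite groups]{Extensions of parabolically geometrically finite groups: Hierarchical hyperbolicity and branching}
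\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which parabolically geometrically finite subgroups of the mapping class group of a closed surface $S$ have a hierarchically hyperbolic $\pi_1S$--extension. The only obstruction is a linear relation among three twisting numbers in a peripheral subgroup. As a consequence, the conjecture of Dowdall, Durham, Leininger and Sisto that all such extensions are hierarchically hyperbolic fails in every genus.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a closed oriented surface of genus at least two. The preimage in $\Aut(\pi_1S)$ of a subgroup $G<\Mod(S)$ is an extension
\[1\to\pi_1S\to\Gamma\to G\to1,\]
and one would like to read the geometry of $\Gamma$ from the way $G$ sits in $\Mod(S)$. The model result, due to Farb--Mosher \cite{FM} and Hamenst\"adt \cite{Ham05}, is that $\Gamma$ is word hyperbolic exactly when $G$ is convex cocompact. Mosher \cite{Mos06} asked for a counterpart that allows parabolic elements.

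Dowdall, Durham, Leininger and Sisto \cite{DDLS} proved that $\Gamma$ is a hierarchically hyperbolic group (HHG) when $G$ is a lattice Veech group. They also introduced the larger class of \emph{parabolically geometrically finite} (PGF) groups. These are hyperbolic relative to subgroups that virtually consist of multitwists, and their coned-off Cayley graphs quasi-isometrically embed in the curve graph. Conjecture 1.11 of \cite{DDLS} predicts that the extension of every PGF group is an HHG. Bongiovanni \cite{Bon} proved this for finitely generated Veech groups. Recently Dowdall, Durham, Leininger, Russell and Sisto \cite{DDLRS} proved it for PGF groups with cyclic peripheral subgroups, and they pose the higher rank case as their Question 1.5.

We settle the question for all PGF groups. The answer depends on a finite linear-algebraic condition on the peripheral subgroups, given in Definition~\ref{D:branched}.

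\begin{theorem}\label{T:main}
For a PGF group $G<\Mod(S)$ with extension $\Gamma$, the following are equivalent.
\begin{enumerate}
\item Every peripheral subgroup of $G$ is unbranched.
\item $\Gamma$ is a hierarchically hyperbolic group.
\item $\Gamma$ is a hierarchically hyperbolic space.
\item $\Gamma$ admits a coarse median of finite rank.
\item Some asymptotic cone of $\Gamma$ is biLipschitz to a median metric space.
\end{enumerate}
\end{theorem}

Branching does occur, so the conjecture is false.

\begin{corollary}\label{C:counter}
In every genus $\geq2$ there are PGF groups isomorphic to $\Z^2$ and to $\Z^2*\Z^2$ whose extensions are not quasi-isometric to any hierarchically hyperbolic space.
\end{corollary}

\subsection{Branching}\label{S:branching}

Let $H$ be a peripheral subgroup. The multitwists in $H$ form a normal free abelian subgroup $A$ of finite index, and the union of their supports is a multicurve $\alpha$. Thus $A<\Z^\alpha$. Put $V=A\otimes\R\subset\R^\alpha$, and let $n_c\colon V\to\R$ be the coordinate that records twisting about $c\in\alpha$. Let $\CG$ be the dual graph of $\alpha$, with a vertex for each component of $S\smallsetminus\alpha$ and an edge for each curve. For a connected subgraph $Z\subset\CG$, possibly a single vertex, set
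\[V_Z=\{a\in V\mid n_c(a)=0\text{ for every edge $c$ of }Z\}.\]

\begin{definition}\label{D:branched}
The group $H$ is \emph{branched} if there are a connected subgraph $Z\subset\CG$ and three edges $c_1,c_2,c_3$, each with an endpoint in $Z$, such that the restrictions of $n_{c_1},n_{c_2},n_{c_3}$ to $V_Z$ are pairwise linearly independent but span a space of dimension two. Otherwise $H$ is \emph{unbranched}.
\end{definition}

If $V$ has a basis of multitwists with pairwise disjoint supports, then each $V_Z$ is a coordinate subspace and each $n_c$ is a multiple of a coordinate. Hence $H$ is unbranched. When $\dim V=2$, only vertices $Z$ need to be tested. This gives the following, where the rank one case is the theorem of \cite{DDLRS}.

\begin{corollary}
Let $G$ be PGF. Then $\Gamma$ is an HHG provided that each peripheral subgroup is of one of the following kinds:
\begin{enumerate}
\item it is virtually generated by multitwists with pairwise disjoint supports;
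\item it has rank two, and no component of $S\smallsetminus\alpha$ is adjacent to three curves with pairwise independent twisting numbers.
\end{enumerate}
\end{corollary}

For a branched example, take three distinct curves $a,b,c$ that bound a pair of pants, with Dehn twists $\tau_a,\tau_b,\tau_c$, and let
\[H=\langle\tau_a\tau_c,\ \tau_b\tau_c\rangle\cong\Z^2.\]
Here $n_c=n_a+n_b$. The group $H$ is PGF relative to itself. By a theorem of Loa \cite{Loa}, if $f\in\Mod(S)$ moves $a\cup b\cup c$ far enough in the curve graph, then $\langle H,fHf^{-1}\rangle$ is the free product of its two factors and is PGF relative to them. So Corollary~\ref{C:counter} follows from Theorem~\ref{T:main}.

\subsection{The HHG structure on $\Gamma$}

Each peripheral coset comes with a Bass--Serre tree dual to its multicurve. For Veech groups, the quasi-lines of the HHG structure correspond to the vertices of these trees. In higher rank they correspond to certain subtrees, which we call \emph{axes}. In an unbranched tree of rank $k$, each vertex lies in $k$ axes and each edge lies in $k-1$.

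\begin{theorem}\label{T:structure}
If every peripheral subgroup of the PGF group $G$ is unbranched, then $\Gamma$ has an HHG structure with the following hyperbolic spaces.
\begin{enumerate}
\item The maximal space is quasi-isometric to the Cayley graph of $\Gamma$ coned off along the cosets of representatives of the axis stabilizers.
\item There is a quasi-line for each axis.
\item Every other unbounded space is a quasi-tree.
\end{enumerate}
\end{theorem}

We do not address the quasi-isometric rigidity theorem of \cite{DDLS}.

\subsection{Outline and proofs}

In \S\ref{S:setup} we build a model $E$ for $\Gamma$ and a collapsed space $\hat E$. In place of the flat geometry used for Veech groups, we count walls in the style of Sageev \cite{Sag}.

In \S\ref{S:flaring} we prove a flaring estimate by a compactness argument in the spirit of \cite{Mos97}. It yields projections to the peripheral parts of $E$, and also the hyperbolicity of $\hat E$. A hyperbolic tree bundle of this kind was already obtained for all PGF groups in \cite[Theorem 1.4]{DDLRS}, by adapting the method of Mj--Sardar \cite{MS}. We give a direct proof for our model.

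In \S\ref{S:HHG} we prove Theorem~\ref{T:structure}. As in \cite{DDLS} and \cite{HRSS}, we make quasi-lines from quasimorphisms, blow up a graph along them, and apply the criterion of \cite{BHMS}. The new ingredients are the axes and the construction of quasimorphisms along them.

In \S\ref{S:median} we show that branching rules out median asymptotic cones. The idea that too many branching directions in a flat obstruct coarse medians is due to Munro--Petyt \cite{MP}. It led to a classification of hierarchically hyperbolic free-by-cyclic groups by Bongiovanni, Ghosh, G\"ultepe and Hagen \cite{BGGH}, from whom we borrow the word ``unbranched''. Those arguments concern top-dimensional flats that branch in codimension one. Our flats need not be top-dimensional, and the offending branching has higher codimension. We therefore adapt Bowditch's cubulation of top-dimensional flats \cite{Bow18}, replacing the dimension hypothesis by a property like the one defining Morse quasiflats \cite{HKS}.

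\section{Setup: The groups and spaces}\label{S:setup}

The words \emph{uniform} and \emph{near}, and the symbol $\approx$, refer to bounds that depend only on $G$ and on choices made once and for all. Uniformity will often come from the fact that a configuration has finitely many $\Gamma$--orbits. We use the following coarse Helly property.

\begin{lemma}\label{L:helly}
Consider a family of $K$--quasiconvex subsets of a $\delta$--hyperbolic geodesic space. Suppose that any two are within distance $K$, and that their distances from a point $o$ are bounded. Then some point is within $r=r(K,\delta)$ of all of them.
\end{lemma}

\begin{proof}
Choose a member $Q$ whose distance from $o$ is within $1$ of the supremum, and let $t$ be a projection of $o$ to $Q$. Given another member $Q'$, let $t'$ be a projection of $o$ to $Q'$, and choose $y\in Q$ within $K+1$ of $Q'$. The geodesic $[o,y]$ passes near both $t$ and $t'$. Since $d(o,t')\le d(o,t)+2$, the point $t$ is near $[t',y]$, hence near $Q'$.
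\end{proof}

\subsection{Parabolic geometric finiteness}

\begin{definition}[{\cite[Definition 1.10]{DDLS}}]
A finitely generated group $G<\Mod(S)$ is PGF if it is hyperbolic relative to finitely many subgroups $H_j$, each having a finite index abelian subgroup consisting of multitwists, and its coned-off Cayley graph admits an equivariant quasi-isometric embedding in the curve graph $\C(S)$.
\end{definition}

We discard any finite $H_j$. Let $B$ be the coned-off Cayley graph, with unit edges. Its vertices are the elements $g\in G$ and the \emph{cone vertices} $P=gH_j$, which we also regard as subsets of $G$. The stabilizer $G_P$ of $P$ has a multitwist group $A_P$ and a multicurve $\alpha_P$ as in \S\ref{S:branching}. We use these standard facts about relatively hyperbolic groups \cite{Bow12,Osi,Sis}.

\begin{enumerate}[(R1)]
\item $B$ is hyperbolic. If $P\ne P'$, and $a\in G_P$ and $a'\in G_{P'}$ have infinite order, then $\langle a,a'\rangle$ has unbounded orbits in $B$.
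\item For a vertex $b\neq P$, let $\pr_P(b)\in P$ be the last vertex before $P$ on a geodesic from $b$ to $P$. Changing the geodesic, or replacing $b$ by a neighbor other than $P$, moves $\pr_P(b)$ a uniformly bounded distance in $G$.
\item On $G$, the map $\pr_P$ is uniformly close to the nearest-point projection for the word metric. It has uniformly bounded image on any ball disjoint from $P$.
\end{enumerate}

Fix a finite filling set of curves $\mu$ that contains the multicurves of the $H_j$. Put $\mu_g=g\mu$ and $\mu_P=\alpha_P$. Then $\mu_P\subset\mu_g$ for $g\in P$, and $b\mapsto\mu_b$ is a quasi-isometric embedding $B\to\C(S)$.

A set of curves $\beta$ is \emph{admissible at $g\in G$} if $\beta=\mu_g$. It is \emph{admissible at $P$} if $\beta\subset\alpha_P$ and $\beta$ contains the support of a nontrivial element of $A_P$.

\begin{lemma}\label{L:fill}
If $\beta,\beta'$ are admissible at distinct cone vertices, then no curve has zero intersection number with both.
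\end{lemma}

\begin{proof}
Such a curve would be fixed by nontrivial elements $a\in A_P$ and $a'\in A_{P'}$. Then $\langle a,a'\rangle$ would have bounded orbits in $\C(S)$, hence in $B$, contrary to (R1).
\end{proof}

\subsection{Walls and orientations}

Fix a hyperbolic metric on $S$. A \emph{wall} is a lift to $\widetilde S$ of a simple closed geodesic. An \emph{orientation} is a choice, for every wall, of one of the two closed half-planes it bounds, subject to two conditions: any two chosen half-planes intersect, and their distances from a basepoint are bounded. Let $\Theta$ be the set of orientations. The group $\Aut(\pi_1S)$ acts on $\widetilde S$ by quasi-isometries, and through endpoints it acts on walls and on $\Theta$.

Write $W(\theta,\theta')$ for the set of walls on which $\theta$ and $\theta'$ differ. Majority vote defines a median $m\colon\Theta^3\to\Theta$, whose intervals are
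\[[\theta,\theta']=\{\eta\mid W(\theta,\eta)\subset W(\theta,\theta')\}.\]
If four orientations realize all four combinations of sides of two walls, then those walls cross. For a finite set of curves $\beta$, let $\nu_\beta(\theta,\theta')$ be the number of lifts of $\beta$ in $W(\theta,\theta')$. Abbreviate $\nu_b=\nu_{\mu_b}$ for vertices $b$ of $B$. These pseudometrics have three basic properties.

\smallskip
\noindent\textbf{(O1) Centers.} By Lemma~\ref{L:helly}, each $\theta$ has a \emph{center} in $\widetilde S$ that is within a universal distance $r$ of all its half-planes. A wall farther than $r$ from the center is oriented toward it. Every point that lies on no wall is a center of some orientation. Since $\mu$ fills, taking centers is a quasi-isometry $(\Theta,\nu_1)\to\widetilde S$. Moreover, each $\nu_\beta$ is bounded by an affine function of $\nu_1$.

\smallskip
\noindent\textbf{(O2) Interpolation.} For each integer $0\le j\le\nu_\beta(\theta,\theta')$ there is $\eta\in[\theta,\theta']$ with $\nu_\beta(\theta,\eta)=j$. To see this, order $W(\theta,\theta')$ by inclusion of the half-planes chosen by $\theta$. Reversing $\theta$ on a downward closed subset gives an orientation. Take the downward closure of a $j$--element downward closed set in the finite poset of lifts of $\beta$.

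\smallskip
\noindent\textbf{(O3) Thin rectangles.} There is $C_0$ such that, for every $b$, at most $C_0$ lifts of $\mu_b$ cross two given disjoint lifts of $\mu_b$, and at most $C_0$ lifts of $\mu_b$ pairwise cross. It suffices to treat $b=1$. Disjoint lifts of $\mu$ are a definite distance apart, so a geodesic crossing both passes near the midpoint of their common perpendicular. Pairwise crossing walls pass near a common point by Lemma~\ref{L:helly}. Both bounds now follow from local finiteness. Consequently, if each member of one family of lifts of $\mu_b$ crosses each member of another, then one of the two families has at most $C_0$ members.

\subsection{The spaces $E$ and $\hat E$}

Let $\hat E$ be the graph with vertex set $B^{(0)}\times\Theta$ and two kinds of edges:
\[(b,\theta)\sim(b',\theta)\ \text{ if $b,b'$ are adjacent},\qquad(b,\theta)\sim(b,\theta')\ \text{ if }\nu_b(\theta,\theta')\le1.\]
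Let $E$ be the subgraph spanned by $G\times\Theta$, with its own path metric. By (O2), the distance from $(b,\theta)$ to $(b,\theta')$ is at most $\nu_b(\theta,\theta')+1$. The group $\Gamma$ acts diagonally on both graphs. By (O1), its action on $E$ is metrically proper and cobounded, so $E$ is quasi-isometric to $\Gamma$.

\subsection{Trees and their stabilizers}\label{S:trees}

Fix a cone vertex $P$ and let $k$ be the rank of $A_P$. Let $T_P$ be the tree dual to the lifts of $\alpha_P$. We identify its edges with those walls, and write $n_e=n_c$ when $e$ is a lift of $c$. Each orientation $\theta$ points to a vertex $\theta(P)\in T_P$, and $\nu_P$ measures the distance between such vertices.

Let $\Gamma_P^0<\Gamma$ be the preimage of $A_P$. It has finite index in the stabilizer of $T_P$, and acts on $T_P$ without inversions and with quotient $\CG$. For a subtree $T$, let $\Gamma_T^0$ be its stabilizer in $\Gamma^0_P$. Let $\pi_v$ and $\langle\gamma_e\rangle$ be the stabilizers in $\pi_1S$ of a vertex $v$ and an edge $e$.

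Each $a\in A_P$ has a unique lift $a_v\in\Gamma$ that centralizes $\pi_v$. These lifts form a group $A_v\cong A_P$ that fixes every edge at $v$. For an edge $e=[v,w]$ and a suitable choice of the generator $\gamma_e$, we have $a_w=a_v\gamma_e^{n_e(a)}$. Hence
\begin{equation}\label{E:groups}
\begin{gathered}
\Gamma^0_v=\pi_v\times A_v,\qquad\Gamma_e^0=\langle\gamma_e\rangle\times A_v\cong\Z^{k+1},\\
A_v\cap A_w=\{a_v\mid n_e(a)=0\}.
\end{gathered}
\end{equation}

\section{Flaring and projections}\label{S:flaring}

\subsection{The flaring estimate}

The inequalities below are between functions on $\Theta\times\Theta$. Part (a) will control projections and part (b) will give hyperbolicity.

\begin{proposition}\label{P:flare}
There is an integer $N\geq1$ with the following properties.
\begin{enumerate}[(a)]
\item If $g\in G$ lies on a geodesic of $B$ from $b^-$ to $b^+$, and $\beta^\pm$ is admissible at $b^\pm$, then $\nu_g\le N(\nu_{\beta^-}+\nu_{\beta^+}+1)$.
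\item If $b$ lies on a geodesic of $B$ from $c^-$ to $c^+$, and $d(b^\pm,c^\pm)\le d(b,c^\pm)-N$ for both signs, then $\nu_b\le\frac1{100}(\nu_{b^-}+\nu_{b^+})+N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that one of the statements fails with $N=i$ for every $i$. In case (a), put $c^\pm=b^\pm$. In case (b), let $\beta^\pm$ be a single curve of $\mu_{b^\pm}$; if $b$ is a cone vertex, replace it by a neighbor on the geodesic, which only increases $\nu_b$. After translating, we have geodesics $[c_i^-,c_i^+]$ through $1$, vertices $b_i^\pm$, sets of curves $\beta_i^\pm$, and orientations $\theta_i,\theta_i'$ with $\nu_1(\theta_i,\theta_i')\to\infty$. The ratio
\begin{equation}\label{E:ratio}
\frac{\nu_{\beta_i^-}(\theta_i,\theta_i')+\nu_{\beta_i^+}(\theta_i,\theta_i')}{\nu_1(\theta_i,\theta_i')}
\end{equation}
tends to $0$ in case (a) and is at most $100$ in case (b). In case (b) the curves $\beta_i^\pm$ leave every bounded subset of $\C(S)$.

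Pass to a subsequence as follows. Fix a countable basis of relatively compact open sets in the space of geodesics of $\widetilde S$, and arrange that the number of lifts of $\beta_i^\pm$ in each basic set converges in $\mathbb N\cup\{0,\infty\}$. Let $\Lambda^\pm$ be the set of geodesics for which this limit, on every basic neighborhood, is nonzero in case (a) and infinite in case (b). These sets are closed and $\pi_1S$--invariant. Put $\Lambda=\Lambda^-\cup\Lambda^+$. Below, ``cross'' always means transversely.

\smallskip
\noindent\textbf{Step 1.} \emph{Let $\lambda$ be a minimal geodesic lamination. For some sign and along some subsequence, there are curves $\gamma_i\in\beta_i^\pm$ whose Hausdorff limit crosses $\lambda$.}

Let $U$ be the subsurface filled by $\lambda$, which is an annulus if $\lambda$ is a curve. A curve that cuts $U$ crosses $\lambda$. So a Hausdorff limit of such curves either crosses $\lambda$ or contains it. If it contains $\lambda$, then the projections of the curves to $\C(U)$ leave every bounded set. For an annulus this is because the crossing angles tend to zero. Otherwise the projections converge to the point $\lambda\in\partial\C(U)$ \cite{Kla,Ham06}. When $U=S$ this cannot happen for both signs, because the Gromov products of $b_i^-$ and $b_i^+$ at $1$ are bounded.

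When $U\ne S$, it suffices to find $\gamma_i$ that cut $U$ and have bounded projections to $\C(U)$. By Lemma~\ref{L:fill}, at most one cone vertex has an admissible set that does not cut $U$. One half of $[c_i^-,c_i^+]$, say $[1,c_i^+]$, avoids that vertex. Every admissible set along this half cuts $U$, so each step changes the projection of $\mu_b$ by a bounded amount. After a number of steps that depends only on $U$, the quasigeodesic $b\mapsto\mu_b$ stays far from $\partial U$. The Bounded Geodesic Image Theorem \cite{MM} then bounds the projection of the remainder. In case (b), that theorem also applies to $[c_i^+,b_i^+]$, which stays at distance at least $i-1$ from $1$. Thus $\beta_i^+$ contains a suitable curve.

\smallskip
\noindent\textbf{Step 2.} \emph{Every minimal lamination $\lambda$ crosses $\Lambda$.}

In case (a) this follows at once from Step 1. In case (b), suppose it fails. If the image of $\Lambda^+$ in $S$ were disjoint from $\lambda$, it would be disjoint from a simple closed geodesic close to $\lambda$. By compactness that geodesic would have bounded intersection number with $\beta_i^+$, which is impossible as $\beta_i^+$ leaves every bounded set. So $\lambda$ shares a leaf with $\Lambda^+$ and is therefore contained in it. The same holds for $\Lambda^-$. Every Hausdorff limit of the $\beta_i^\pm$ is then a lamination containing $\lambda$, contrary to Step 1.

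\smallskip
\noindent\textbf{Step 3.} \emph{Every geodesic in $\widetilde S$ crosses $\Lambda$.}

Suppose that the closed invariant set $\mathcal L$ of geodesics not crossing $\Lambda$ is nonempty. We find a member of $\mathcal L$ that is crossed by no other member. Let $\mathcal L_0$ be a class of the equivalence relation on $\mathcal L$ generated by crossing. If it has one element, we are done. If not, its union is connected and lies on one side of any leaf of $\Lambda$. So its closed convex hull has a boundary geodesic $\gamma$. A geodesic that crosses $\gamma$ separates the endpoints of $\mathcal L_0$, and hence crosses a member of $\mathcal L_0$. Such a geodesic is not in $\Lambda$. It is not in $\mathcal L$ either, since it would then belong to $\mathcal L_0$ and lie in the hull. Thus $\gamma$ is the required member.

This member projects to a simple geodesic in $S$. Its closure contains a minimal lamination that does not cross $\Lambda$, contrary to Step 2.

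\smallskip
\noindent\textbf{Step 4.} By Step 3 and compactness of the unit tangent bundle of $S$, there are $L,\varphi>0$ with the following property. For large $i$, every geodesic segment of length $L$ is crossed at angle at least $\varphi$ by at least $N_i$ lifts of $\beta_i^-\cup\beta_i^+$, where $N_i\ge1$ in case (a) and $N_i\to\infty$ in case (b). Apply this along the segment joining the centers of $\theta_i$ and $\theta_i'$. By (O1), a wall that crosses this segment at angle at least $\varphi$, far enough from its ends, lies in $W(\theta_i,\theta_i')$. Hence \eqref{E:ratio} is at least a fixed positive multiple of $N_i$. This is a contradiction in both cases.
\end{proof}

\subsection{Projections}

A \emph{piece} $T$ of $T_P$ is an object of one of two kinds.
\begin{itemize}
\item A \emph{subtree piece} is a component of the forest obtained by deleting the open edges that lie over an admissible set $\beta\subset\alpha_P$. Let $D_T\subset\widetilde S$ be the corresponding closed convex region. A wall \emph{cuts} $T$ if it meets the interior of $D_T$.
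\item An \emph{edge piece} is an edge $e$. Let $D_e$ be the wall $e$. A wall \emph{cuts} $e$ if it crosses or equals $e$.
\end{itemize}
There are finitely many $\Gamma$--orbits of pieces.

Given $\theta\in\Theta$, define $\gate_T\theta$ to agree with $\theta$ on the walls that cut $T$, and to orient all other walls toward $D_T$. Any two of the chosen half-planes intersect, and all of them pass near the projection of the center of $\theta$ to $D_T$. So $\gate_T\theta\in\Theta$. Set
\[\Theta_T=\gate_T(\Theta),\qquad E_T=P\times\Theta_T\subset E,\qquad\Pi_T(g,\theta)=(\pr_P(g),\gate_T\theta).\]
For a subtree piece, $\Theta_T=\{\theta\mid\theta(P)\in T\}$. The centers of elements of $\Theta_T$ lie near $D_T$, so the finitely generated group $\Gamma_T^0$ acts properly and coboundedly on $E_T$. If an edge $e$ has an endpoint in the subtree piece $T$, then $E_e$ lies near $E_T$.

\begin{lemma}\label{L:proj}
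The following hold with uniform constants for every piece $T$ of $T_P$.
\begin{enumerate}
\item $\Pi_T\colon E\to E_T$ is a coarsely Lipschitz retraction, also for the word metric of $\Gamma^0_T$ on the target. In particular $E_T$ is undistorted.
\item If $T'$ is a piece of $T_{P'}$ with $P'\neq P$, then $\Pi_T(E_{T'})$ is bounded.
\item The map $(b,\theta)\mapsto(P,\gate_T\theta)$ is a coarsely Lipschitz retraction of $\hat E$ onto $\{P\}\times\Theta_T$, where the target has the pseudometric $\nu_P$.
\item Let $e=[v,w]$ and $e'\neq e$ be edges at $w$. Suppose that $T=e$, or that $T$ is a subtree piece containing $v$ but not $w$. Then there is an $A_w$--orbit in $E_e$ such that $\Pi_T(E_f)$ lies near it for every edge $f$ that equals $e'$ or is separated from $w$ by $e'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $W(\gate_T\theta,\gate_T\theta')$ consists of the walls of $W(\theta,\theta')$ that cut $T$. There is a set $\beta$ admissible at $P$ with at most one lift cutting $T$. If $\beta'$ is admissible at $b\ne P$, then Proposition~\ref{P:flare}(a) applied to $g=\pr_P(b)$ gives
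\begin{equation}\label{E:gate}
\nu_P(\gate_T\theta,\gate_T\theta')\le\nu_g(\gate_T\theta,\gate_T\theta')\le N(\nu_{\beta'}(\theta,\theta')+2).
\end{equation}
This proves (3). Together with (R2), it shows that $\Pi_T$ sends adjacent vertices to points at bounded distance in $E$. Such points are at bounded distance for the word metric of $\Gamma_T^0$, by properness. This proves (1). For (2), take $b=P'$ and choose $\beta'$ with at most one lift cutting $T'$. Then $\nu_{\beta'}\le1$ on $\Theta_{T'}$, and $\pr_P(P')$ is near $\pr_P(g')$ for all $g'\in P'$.

For (4), let $\Theta'$ be the set of orientations that choose the side of $e'$ away from $w$. Then $\gate_T(\Theta_f)\subset\gate_T(\Theta')$; when $f=e'$ we may reverse the wall $e'$ without changing the image. Also $\gate_T(\Theta')\subset\Theta_e$, because an element of $\Theta'$ orients toward $e$ every wall that lies on the $v$ side of $e$. A wall on which two elements of $\gate_T(\Theta')$ differ cuts $T$ and meets the far side of $e'$, so it crosses both $e$ and $e'$. By (O3), the set $P\times\gate_T(\Theta')$ meets each fiber over $P$ in a uniformly bounded set. It is invariant under $A_w$, which has finitely many orbits in $P$.
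\end{proof}

\subsection{Hyperbolicity of $\hat E$}

Let $M=100(N+C_0)$ and define
\[Q(\eta,\zeta)=\{b\in B^{(0)}\mid\nu_b(\eta,\zeta)\le M\}.\]
If $b$ is near $Q(\eta,\zeta)$, then $(b,\eta)$ is near $(b,\zeta)$ in $\hat E$. Proposition~\ref{P:flare}(b) has the following consequence.

\smallskip
\noindent\textbf{(Q)} \emph{If $t,t'$ are within $R$ of $Q(\eta,\zeta)$, then $\nu_b(\eta,\zeta)\le M/10$ for every vertex $b\in[t,t']$ at distance at least $R+N$ from both ends.}

\smallskip
In particular these sets are uniformly quasiconvex. Write $p_Q$ for a nearest-point projection of $B$ to $Q$. Let $\CQ(\eta,\theta)$ be the family of nonempty sets $Q(\eta,\zeta)$ with $\zeta\in[\eta,\theta]$.

\begin{lemma}\label{L:family}
\begin{enumerate}
\item Any two members of $\CQ(\eta,\theta)$ are within distance $2N$.
\item Some vertex is within a uniform distance $R_0$ of all members.
\item If $Q(\eta,\theta)=\emptyset$ and $R$ is an integer, then any two vertices within $R$ of all members are within $2(R+N)$ of each other.
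\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\zeta,\zeta'\in[\eta,\theta]$ and $\zeta_0=m(\eta,\zeta,\zeta')$. The orientations $\eta,\zeta,\zeta',\theta$ show that each wall of $W(\zeta_0,\zeta)$ crosses each wall of $W(\zeta_0,\zeta')$. By (O3),
\[\min\{\nu_b(\eta,\zeta),\nu_b(\eta,\zeta')\}\le\nu_b(\eta,\zeta_0)+C_0\quad\text{for all }b.\]
Both sets lie in $Q(\eta,\zeta_0)$. On a shortest geodesic between them, a vertex at distance at least $N$ from both ends would satisfy $\nu_b(\eta,\zeta_0)\le M/10$ by (Q). It would then belong to one of the two sets, which is absurd.

(2) Consider a shortest geodesic from $1$ to $Q(\eta,\zeta)$. By Proposition~\ref{P:flare}(b), advancing $N$ steps along it at least halves $\nu_b(\eta,\zeta)$, provided at least $N$ steps remain afterward. So its length is bounded in terms of $\nu_1(\eta,\theta)$, and Lemma~\ref{L:helly} applies.

(3) Otherwise (Q) gives a vertex $b$ with $\nu_b(\eta,\zeta)\le M/10$ for every member $Q(\eta,\zeta)$. But $\nu_b(\eta,\theta)>M$, so (O2) gives $\zeta\in[\eta,\theta]$ with $\nu_b(\eta,\zeta)=M$. Then $Q(\eta,\zeta)$ is a member, a contradiction.
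\end{proof}

For a vertex $x=(b_x,\theta_x)$ of $\hat E$ and $\eta\in\Theta$, define a vertex $t_x(\eta)\in B$ as follows. If $Q(\eta,\theta_x)\ne\emptyset$, it is the projection of $b_x$ to this set. Otherwise it is any vertex given by Lemma~\ref{L:family}(2). In both cases it is within $R_0$ of all members of $\CQ(\eta,\theta_x)$.

\begin{lemma}\label{L:target}
If $\xi\in[\eta,\theta_x]$ and $Q=Q(\eta,\xi)\ne\emptyset$, then $t_x(\eta)\approx p_Q(t_x(\xi))$.
\end{lemma}

\begin{proof}
Put $t=t_x(\xi)$ and $p=p_Q(t)$. We first show that $p$ is near each member $Q(\eta,\zeta)$ of $\CQ(\eta,\theta_x)$. Choose $q\in Q(\eta,\zeta)$ within $2N$ of $Q$. Let $\zeta'=m(\xi,\zeta,\theta_x)\in[\xi,\theta_x]$, so that
\[W(\xi,\zeta')=W(\eta,\zeta)\smallsetminus W(\eta,\xi).\]
Then $q\in Q(\xi,\zeta')$, and hence $t$ is near $Q(\xi,\zeta')$. Since $[q,t]$ passes near $p$, so is $p$. Thus $q$ and $p$ are both near both of $Q(\eta,\xi)$ and $Q(\xi,\zeta')$. By (Q), all vertices $b\in[q,p]$ outside a bounded neighborhood of the ends satisfy
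\[\nu_b(\eta,\zeta)\le\nu_b(\eta,\xi)+\nu_b(\xi,\zeta')\le M/5.\]
Either $[q,p]$ is short or such a vertex lies near $p$. In both cases $p$ is near $Q(\eta,\zeta)$.

If $Q'=Q(\eta,\theta_x)$ is empty, Lemma~\ref{L:family}(3) finishes the proof. Otherwise $Q'\subset Q\cap Q(\xi,\theta_x)$. Projections to nested quasiconvex sets coarsely compose, so $t_x(\eta)=p_{Q'}(b_x)\approx p_{Q'}(t)\approx p_{Q'}(p)\approx p$.
\end{proof}

\begin{theorem}\label{T:hyp}
For every PGF group, $\hat E$ is hyperbolic.
\end{theorem}

\begin{proof}
We use the following criterion \cite[Proposition 3.1]{Bow14}. A connected graph is hyperbolic if there are uniformly coarsely connected sets $L(x,y)$, containing $x$ and $y$, that are uniformly bounded when $d(x,y)\le1$ and form uniformly slim triangles. Set
\[L(x,y)=\{(c,\eta)\mid\eta\in[\theta_x,\theta_y],\ c\text{ lies on a geodesic }[t_x(\eta),t_y(\eta)]\}.\]
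It contains $x$ and $y$ because $t_x(\theta_x)=b_x$. Suppose $d(x,y)\le1$. Then either $\theta_x=\theta_y$, or $b_x=b_y=t_x(\eta)=t_y(\eta)$ for all $\eta\in[\theta_x,\theta_y]$. In both cases $L(x,y)$ is bounded.

\emph{Coarse connectivity.} By (O2), any $\eta\in[\theta_x,\theta_y]$ is reached from $\theta_x$ by finitely many steps $\eta_0\to\eta_1$ with $\eta_1\in[\eta_0,\theta_y]$ and $Q=Q(\eta_0,\eta_1)\neq\emptyset$. The geodesic $[t_x(\eta_0),t_y(\eta_0)]$ ends near $Q$. So it passes near $p_Q(t_x(\eta_0))\approx t_x(\eta_1)$. Therefore the parts of $L(x,y)$ at levels $\eta_0$ and $\eta_1$ come near each other.

\emph{Slimness.} Let $(c,\eta)\in L(x,y)$ and let $z$ be a third vertex. Put
\[\eta_1=m(\eta,\theta_x,\theta_z),\quad\eta_2=m(\eta,\theta_y,\theta_z),\quad\xi=m(\theta_x,\theta_y,\theta_z),\quad Q_j=Q(\eta,\eta_j).\]
Then $W(\eta,\xi)=W(\eta,\eta_1)\sqcup W(\eta,\eta_2)$, and every wall of the first part crosses every wall of the second. So $Q_1\cup Q_2=B^{(0)}$ by (O3). Also $Q(\eta_1,\xi)=Q_2$ and $Q(\eta_2,\xi)=Q_1$.

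We claim that $t_z(\eta_j)$ is near $Q_j$ for some $j$. This is clear if one of the two sets is empty. Otherwise, by symmetry, assume $t_z(\xi)\in Q_1$. Its projection to $Q_2$ is either itself or is adjacent to a vertex outside $Q_2$, so it is within $1$ of $Q_1$. By Lemma~\ref{L:target} this projection is near $t_z(\eta_1)$, which proves the claim. For this $j$, Lemma~\ref{L:target} gives $t_z(\eta)\approx t_z(\eta_j)$. Hence $(t_z(\eta),\eta)$ is near $(t_z(\eta_j),\eta_j)\in L(x,z)\cup L(z,y)$.

Since $B$ is hyperbolic, we may assume that $c$ is near $[t_x(\eta),t_z(\eta)]$. If this geodesic is shorter than a suitable uniform constant, the previous paragraph finishes the proof. Suppose it is longer. Both ends are near all members of $\CQ(\eta,\eta_1)$, so $Q_1\ne\emptyset$ by Lemma~\ref{L:family}(3). By Lemma~\ref{L:target}, the ends are near the projections of $t_x(\eta_1)$ and $t_z(\eta_1)$ to $Q_1$. As these projections are far apart, $c$ is near both $Q_1$ and $[t_x(\eta_1),t_z(\eta_1)]$. Thus $(c,\eta)$ is near $L(x,z)$.
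\end{proof}

\section{Hierarchical hyperbolicity of $\Gamma$}\label{S:HHG}

In this section every peripheral subgroup is unbranched. If $B$ has no cone vertices, then $\Gamma$ is hyperbolic by Theorem~\ref{T:hyp}, so we assume that it has some.

\subsection{Axes}

Fix $P$ and use the notation of \S\ref{S:branching} for $G_P$. An edge of $\CG$ is \emph{incident} to a connected subgraph $Z$ if it has an endpoint in $Z$ but does not belong to $Z$. Call $Z$ a \emph{block} if $n_c|_{V_Z}\ne0$ for every incident edge $c$. Vertices are blocks. Each connected subgraph $Z$ lies in a smallest block, which has the same space $V_Z$.

If $c$ is incident to a block $Z$, let $Z+c$ be the smallest block containing $Z\cup c$. Then $V_{Z+c}$ is a hyperplane in $V_Z$. Another incident edge $c'$ lies in $Z+c$ exactly when $n_c$ and $n_{c'}$ are proportional on $V_Z$, and in that case $Z+c'=Z+c$.

A block $Z\ne\CG$ is \emph{prime} if $Z+c$ is the same for all incident edges $c$. In this case the elements of $A_P\cap V_Z$ orthogonal to $V_{Z+c}$, for the standard inner product on $\R^\alpha$, form an infinite cyclic group. Let $u_Z$ be a generator. It twists about every edge incident to $Z$ and about no edge of $Z$. Since $G_P$ permutes the coordinates of $\R^\alpha$, we have $gu_Zg^{-1}=u_{gZ}^{\pm1}$ for $g\in G_P$.

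The next lemma is the only place in this section where the unbranched hypothesis is used.

\begin{lemma}\label{L:basis}
For every block $Z$, the elements $u_I$, with $I\supset Z$ prime, form a basis of $V_Z$.
\end{lemma}

\begin{proof}
We induct on $\dim V_Z$. There is nothing to prove for $Z=\CG$, so let $c$ be incident to $Z$. The primes containing $Z+c$ give a basis of the hyperplane $V_{Z+c}$. A prime $I$ that contains $Z$ but not $c$ has $n_c(u_I)\ne0$. So it suffices to show that there is exactly one such prime.

A block $I$ that contains $Z$ but not $c$ is prime if and only if $c\in I+c'$ for all incident $c'$. This says that $I$ is maximal among the blocks containing $Z$ but not $c$. Thus at least one such prime exists, and if $Z$ is one then it is the only one.

Otherwise, let $I_1,I_2$ be two of them, and choose edges $c_j\in I_j$ incident to $Z$. Neither $n_{c_1}$ nor $n_{c_2}$ is proportional to $n_c$ on $V_Z$. Since $G_P$ is unbranched, $n_c$ is not in their span on $V_Z$. So the smallest block containing $Z\cup c_1\cup c_2$ omits $c$, and it lies in a prime $I$ that omits $c$. By induction, exactly one prime contains $Z+c_j$ and omits $c$. Hence $I_1=I=I_2$.
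\end{proof}

An \emph{axis} is a component $\ell$ of the preimage in $T_P$ of a prime block $Z$. It is a subtree piece, for the admissible set given by the support of $u_Z$. By \eqref{E:groups}, the lift $z_\ell=(u_Z)_v\in\Gamma$ is the same for all vertices $v\in\ell$. Letting $P$ vary, $\Gamma$ permutes the axes with finitely many orbits, and $gz_\ell g^{-1}=z_{g\ell}^{\pm1}$.

Let $\sigma_v$ be the set of axes containing a vertex $v$. For an edge $e=[v,w]$, put $\sigma_e=\sigma_v\cup\sigma_w$. Lemma~\ref{L:basis} shows that $|\sigma_v|=k$ and $|\sigma_v\cap\sigma_w|=k-1$. Let $\ell(v,e)$ be the single axis in $\sigma_e\smallsetminus\sigma_v$. By \eqref{E:groups},
\begin{equation}\label{E:bases}
\{z_\ell\}_{\ell\in\sigma_v}\text{ is a basis of }A_v\otimes\R,\qquad\{z_\ell\}_{\ell\in\sigma_e}\text{ is a basis of }\Gamma_e^0\otimes\R.
\end{equation}
For $\ell\in\sigma_e$, let $\chi_e^\ell\colon\Gamma_e^0\to\R$ be the $z_\ell$--coordinate in the second basis.

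\subsection{Quasi-lines}

We need a quasimorphism that extends all the $\chi^\ell_e$ for a fixed axis $\ell$. The following lemma is an elementary relative of results on the bounded cohomology of graphs of groups \cite{BBFIPP}.

\begin{lemma}\label{L:glue}
Let a group $J$ act cocompactly and without inversions on a tree. Let $\phi_v\colon J_v\to\R$ be a conjugation-equivariant family of homogeneous quasimorphisms on the vertex stabilizers. Suppose that, for each edge $e=[v,w]$, the maps $\phi_v$ and $\phi_w$ restrict to the same homomorphism $\chi_e$ on $J_e$. Then some homogeneous quasimorphism on $J$ extends all the $\phi_v$.
\end{lemma}

\begin{proof}
We may assume that the tree has an edge. Let $\Omega$ be a free $J$--set with an equivariant map to the set of edges that is bijective on orbits. Each fiber $\Omega_e$ is a single free $J_e$--orbit. Put $\Omega_v=\bigcup_{e\ni v}\Omega_e$.

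For $v$ in a set of orbit representatives, choose a $J_v$--equivariant map $\kappa\colon\Omega_v\to J_v$ and set $F_v(x,y)=\phi_v(\kappa(x)^{-1}\kappa(y))$. Extend equivariantly to all vertices. Then
\begin{equation}\label{E:cocycle}
F_v(x,y)+F_v(y,z)=F_v(x,z)+O(1),\qquad F_v(x,gx)=\phi_v(g)+O(1)
\end{equation}
for $g\in J_v$. For $x\in\Omega_e$ and $y\in\Omega_{e'}$, replace $F_v(x,y)$ by
\[\sup\{F_v(ax,a'y)+\chi_e(a)-\chi_{e'}(a')\mid a\in J_e,\ a'\in J_{e'}\},\]
and then antisymmetrize. This changes $F_v$ by a bounded amount. The new functions are invariant, antisymmetric, satisfy \eqref{E:cocycle}, and obey the exact rule
\[F_v(ax,a'y)=F_v(x,y)-\chi_e(a)+\chi_{e'}(a').\]

Now let $x,y\in\Omega$. If $x\in\Omega_e$ and $y=ax$ with $a\in J_e$, put $F(x,y)=\chi_e(a)$. Otherwise let $e_0,\dots,e_r$ be the geodesic edge path with $x\in\Omega_{e_0}$ and $y\in\Omega_{e_r}$. Choose $x_j\in\Omega_{e_j}$ with $x_0=x$ and $x_r=y$, and put
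\[F(x,y)=\sum_{j=1}^rF_{e_{j-1}\cap e_j}(x_{j-1},x_j).\]
By the exact rule, the sum does not depend on the intermediate choices. So $F$ is invariant and antisymmetric. In $F(x,y)+F(y,z)+F(z,x)$, all terms cancel except for at most three at the center of the tripod, and their sum is bounded by \eqref{E:cocycle}. Thus $g\mapsto F(x,gx)$ is a quasimorphism, and its homogenization does not depend on $x$. Taking $x\in\Omega_v$ shows that the homogenization extends $\phi_v$.
\end{proof}

\begin{proposition}\label{P:lines}
There is a $\Gamma$--equivariant family of graphs $K_\ell$, indexed by the axes and uniformly quasi-isometric to $\R$, with the following properties.
\begin{enumerate}
\item The orbit maps of $\langle z_\ell\rangle$ to $K_\ell$ are uniform quasi-isometries.
\item If $\ell\in\sigma_e$, then each element of $\ker\chi_e^\ell$ moves each vertex of $K_\ell$ by at most $1$.
\end{enumerate}
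\end{proposition}

\begin{proof}
Fix $\ell$ and a vertex $v\in\ell$. By \eqref{E:bases}, the restriction of $\chi_e^\ell$ to $A_v$ is the same for all edges $e$ at $v$. The groups $\langle\gamma_e\rangle$ are the boundary subgroups of the free group $\pi_v$, and their conjugacy classes form a finite malnormal family. So there is a homogeneous quasimorphism on $\pi_v$ with any prescribed values on these classes; see \cite[Theorem 4.2]{HO} and \cite[\S3.1]{DDLS}. Prescribe the values $\chi^\ell_e(\gamma_e)$, and add the homomorphism on $A_v$. This gives a homogeneous quasimorphism $\phi_v$ on $\Gamma_v^0=\pi_v\times A_v$ that extends $\chi^\ell_e$ for every edge $e$ at $v$.

Make these choices equivariantly and apply Lemma~\ref{L:glue} to the action of $\Gamma^0_\ell$ on $\ell$. We obtain a homogeneous quasimorphism $\phi$ on $\Gamma^0_\ell$ that extends $\chi^\ell_e$ whenever $\ell\in\sigma_e$.

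The group $\Gamma_\ell^0$ is normal and of finite index in the full stabilizer $\Gamma_\ell$. For $t\in\Gamma_\ell$, define $\epsilon(t)=\pm1$ by $tz_\ell t^{-1}=z_\ell^{\epsilon(t)}$. Replace $\phi$ by the average over $t\in\Gamma_\ell/\Gamma^0_\ell$ of $g\mapsto\epsilon(t)\phi(tgt^{-1})$. It still extends each $\chi_e^\ell$, and now $|\phi|$ is invariant under conjugation by $\Gamma_\ell$.

For large $C$, the set $\{|\phi|<C\}$ generates $\Gamma^0_\ell$, and $\phi$ is a quasi-isometry from the resulting Cayley graph to $\R$ \cite[Lemma 4.15]{ABO}. Add finitely many coset representatives to this set, and let $K_\ell$ be the corresponding Cayley graph of $\Gamma_\ell$. The set $\{|\phi|<C\}$ is conjugation invariant, so coset representatives can be moved to the end of any word. Hence the two Cayley graphs are quasi-isometric. Property (1) holds because $\phi(z_\ell)=1$ and $\langle z_\ell\rangle$ is normal. Property (2) holds because all conjugates of such an element are generators or trivial.

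Finally, do this for one axis in each orbit, and let $K_{g\ell}$ be the coset $g\Gamma_\ell$ with the translated graph structure.
\end{proof}

Put $K_e=\prod_{\ell\in\sigma_e}K_\ell$. By \eqref{E:bases} and Proposition~\ref{P:lines}, the group $\Gamma^0_e$ acts on $K_e$ metrically properly and coboundedly, and so does the full stabilizer of $e$. Choose uniform quasi-isometries $x\colon K_e\to E_e$ forming a coarsely $\Gamma$--equivariant family.

\subsection{Combinatorial HHS structure}

We recall the criterion of \cite{BHMS}. Let $\CX$ be a flag complex, and let $\CW$ be a graph whose vertices are the maximal simplices of $\CX$. Form $\CX^{+\CW}$ from the $1$--skeleton of $\CX$ by joining every vertex of $\Sigma$ to every vertex of $\Sigma'$ whenever $\Sigma,\Sigma'$ are adjacent in $\CW$.

For a non-maximal simplex $\Delta$, possibly empty, let $\Sat(\Delta)$ be the set of vertices of all simplices having the same link as $\Delta$. Let $Y_\Delta$ be the subgraph of $\CX^{+\CW}$ spanned by the vertices outside $\Sat(\Delta)$, and let $\C(\Delta)$ be the subgraph spanned by $\Lk(\Delta)$.

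\begin{theorem}[{\cite[Theorem 1.18, Remark 1.19]{BHMS}}]\label{T:criterion}
Suppose that the following hold for some $\delta$.
\begin{enumerate}[(C1)]
\item Strictly increasing chains of links have bounded length.
\item Each $\C(\Delta)$ is $\delta$--hyperbolic and $(\delta,\delta)$--quasi-isometrically embedded in $Y_\Delta$.
\item If $\Lk(\Delta)\cap\Lk(\Delta')$ contains a link $\Lk(\Omega)$ with $\diam\C(\Omega)\ge\delta$, then there is a simplex $\Delta''\supset\Delta'$ whose link lies in $\Lk(\Delta)$ and contains every such $\Lk(\Omega)$.
\item If distinct non-adjacent vertices of $\Lk(\Delta)$ lie in $\CW$--adjacent maximal simplices, then they lie in $\CW$--adjacent maximal simplices that contain $\Delta$.
\end{enumerate}
If a group acts on $\CX$ with finitely many orbits of links, inducing a metrically proper cobounded action on $\CW$, then it is an HHG whose hyperbolic spaces are the $\C(\Delta)$.
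\end{theorem}

For an axis $\ell$, let $\ell^+$ be its closed $\frac12$--neighborhood in its tree. Let $\CA$ be the flag complex on the set of all axes in which $\ell,\ell'$ are adjacent when $\ell^+\cap\ell'^+\ne\emptyset$. For a nonempty simplex $\sigma$, put
\[T_\sigma=\bigcap_{\ell\in\sigma}\ell,\qquad T_\sigma^+=\bigcap_{\ell\in\sigma}\ell^+.\]
The Helly property for subtrees gives the following facts. The set $T_\sigma^+$ is either the midpoint of an edge or the $\frac12$--neighborhood of $T_\sigma$, and in the second case $T_\sigma$ is a subtree piece. An axis $\ell\notin\sigma$ lies in $\Lk(\sigma)$ exactly when $\ell^+$ meets $T_\sigma^+$. The maximal simplices are the $\sigma_e$, and $e$ is determined by $\sigma_e$. The common neighbors of two distinct non-adjacent axes span a (possibly empty) simplex, since their neighborhoods contain the bridge between the two.

Define $\CX$ by replacing each vertex $\ell$ of $\CA$ with the cone $\{\ell\}\star K_\ell^{(0)}$ on the vertex set of $K_\ell$, and taking joins of the cones over each simplex of $\CA$. A maximal simplex of $\CX$ consists of an edge $e$ together with a vertex of $K_e$. So the vertex set of $\CW$ is $\bigsqcup_eK_e^{(0)}$. We give $\CW$ three kinds of edges.

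\begin{enumerate}[(W1)]
\item Join two vertices of $K_e$ that differ in one coordinate, by an edge of the corresponding $K_\ell$.
\item A \emph{flip} at a vertex $u$ is a pair of vertices $p\in K_{\ell(u,e)}$ and $p'\in K_{\ell(u,e')}$, where $e\ne e'$ are edges at $u$. Choose finitely many $\Gamma$--orbits of flips so that, for each $u$, the graph $\Xi_u$ they define on the set of edges at $u$ is connected. This is possible because $\pi_u$ is finitely generated and has finitely many orbits of edges at $u$. For each chosen flip and each vertex $\mathbf q\in\prod_{\ell\in\sigma_u}K_\ell$, join $(\mathbf q,p)\in K_e$ to $(\mathbf q,p')\in K_{e'}$.
\item The edges so far connect all vertices that belong to a given tree $T_P$. Since $\Gamma$ is finitely generated, we can make $\CW$ connected by adding finitely many $\Gamma$--orbits of edges between vertices that belong to different trees.
\end{enumerate}

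\begin{lemma}\label{L:action}
The map $x\colon\CW^{(0)}\to E$ is coarsely Lipschitz, and $\Gamma$ acts metrically properly and coboundedly on $\CW$.
\end{lemma}

\begin{proof}
Edges of types (W1) and (W3) clearly have uniformly bounded images. For (W2), it suffices to fix one flip $(p,p')$ at $u$. Fix also a vertex $\mathbf q_0$. Given $\mathbf q$, some $z\in\langle z_\ell\mid\ell\in\sigma_u\rangle$ takes $\mathbf q$ near $\mathbf q_0$. This element fixes $e$ and $e'$, and moves $p$ and $p'$ by at most $1$. So $z$ carries the pair $x(\mathbf q,p),x(\mathbf q,p')$ near the fixed pair $x(\mathbf q_0,p),x(\mathbf q_0,p')$. Thus $x$ is coarsely Lipschitz.

Properness follows from properness of the action on $E$. Coboundedness holds because $\Gamma^0_e$ acts coboundedly on $K_e$ and there are finitely many orbits of edges $e$.
\end{proof}

\subsection{Simplices, links, and saturations}

Let $\Delta$ be a simplex of $\CX$ lying over $\sigma\subset\CA$. Its link is the join of the preimage of $\Lk(\sigma)$ with one factor for each $\ell\in\sigma$. That factor is $K_\ell^{(0)}$, $\{\ell\}$, or empty, according as the part $\Delta_\ell$ of $\Delta$ over $\ell$ is the apex, a vertex of $K_\ell$, or an edge. In particular there are finitely many orbits of links.

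If $\Lk(\Delta)$ is a point or a nontrivial join, then $\C(\Delta)$ has diameter at most $2$. Three cases remain:
\begin{itemize}
\item $\Delta=\emptyset$.
\item \emph{Line type:} $\Lk(\Delta)=K_\ell^{(0)}$ for some $\ell$. Here $\Sat(\Delta)$ contains the apex $\ell$ and all vertices over $\Lk(\ell)$.
\item \emph{Tree type:} every $\Delta_\ell$ is an edge, $\sigma\neq\emptyset$, and $T_\sigma\neq\emptyset$. Here $\Lk(\Delta)$ is the preimage of $\Lk(\sigma)$, and $\Sat(\Delta)$ contains all vertices over $\sigma$.
\end{itemize}

Let $\CA^+$ be the graph obtained from $\CX^{+\CW}$ by collapsing each cone to its apex. It is the $1$--skeleton of $\CA$ with finitely many orbits of extra edges. Those within one tree are the edges $\{\ell(u,e),\ell(u,e')\}$ that come from the chosen flips.

\begin{lemma}\label{L:links}
The graph $\C(\emptyset)$ is hyperbolic and is quasi-isometric to the coned-off Cayley graph of Theorem~\ref{T:structure}. For line type, $\C(\Delta)=K_\ell$. For tree type, $\C(\Delta)$ is a quasi-tree.
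\end{lemma}

\begin{proof}
The graph $\C(\emptyset)$ is quasi-isometric to $\CA^+$, which is connected and has finitely many orbits of vertices and edges. So it is quasi-isometric to the Cayley graph coned off along the vertex stabilizers, or equivalently to $E$ with each $E_\ell$ coned off.

The latter is quasi-isometric to $\hat E$ with each set $\{P\}\times\Theta_\ell$ coned off. Indeed, each point of $E_\ell$ is adjacent to this set in $\hat E$, and a coarse inverse sends $(P,\theta)$ to the cone point of any axis containing $\theta(P)$. By Lemma~\ref{L:proj}(3) and Theorem~\ref{T:hyp}, these sets are uniformly quasiconvex in the hyperbolic graph $\hat E$. Coning off such a family preserves hyperbolicity \cite[Proposition 2.6]{KR}.

For line type, only (W1) edges can join two vertices of $K_\ell$, and they give exactly the edges of $K_\ell$.

For tree type, $\C(\Delta)$ is quasi-isometric to the subgraph of $\CA^+$ spanned by $\Lk(\sigma)$. If $\sigma=\sigma_u$, this subgraph is $\Xi_u$. It is quasi-isometric to the Cayley graph of the free group $\pi_u$ with its boundary subgroups coned off, which is a quasi-tree.

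Otherwise $|\sigma|<k$, so each vertex of $T_\sigma$ lies in an axis outside $\sigma$. The $1$--skeleton of $\Lk(\sigma)$ is then the intersection graph of the subtrees $\ell^+\cap T_\sigma^+$, which cover $T_\sigma^+$. It is connected and chordal, hence a quasi-tree. If a flip at $u$ joins two of its vertices, then $u\in T_\sigma$, and both vertices are adjacent to an axis in $\sigma_u\smallsetminus\sigma$. So the extra edges do not change the quasi-isometry type.
\end{proof}

\begin{lemma}\label{L:retract}
For $\Delta$ of line or tree type, there is a coarsely Lipschitz coarse retraction $Y_\Delta\to\C(\Delta)$.
\end{lemma}

\begin{proof}
Let $T=\ell$ for line type and $T=T_\sigma$ for tree type. The finitely generated group $\Gamma^0_T$ acts on the connected graph $\C(\Delta)$. An orbit map gives a coarsely equivariant, coarsely Lipschitz map $E_T\to\C(\Delta)$. Let $\rho\colon E\to\C(\Delta)$ be its composition with $\Pi_T$, which is coarsely Lipschitz by Lemma~\ref{L:proj}(1).

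For a vertex $y$ of $\CX$, put $\CN(y)=\{x(\Sigma)\mid y\in\Sigma\}$. If $y$ lies over $\ell'$, then $\CN(y)$ is contained in the union of the $E_f$ with $\ell'\in\sigma_f$, and so lies near $E_{\ell'}$. By Lemma~\ref{L:action}, the sets $\CN(y)$ of adjacent vertices of $\CX^{+\CW}$ come near each other. It therefore suffices to show two things: $\rho(\CN(y))$ is uniformly bounded for $y\notin\Sat(\Delta)$, and it is near $y$ for $y\in\Lk(\Delta)$. If $\ell'$ is in a different tree from $T$, boundedness follows from Lemma~\ref{L:proj}(2). So assume that they lie in the same tree.

\emph{Line type.} If $\ell\in\sigma_e$ and $\Sigma\in K_e$, then $\rho(x(\Sigma))$ is near the $\ell$--coordinate of $\Sigma$. This is because both are coarsely Lipschitz and coarsely equivariant under the cobounded action of $\Gamma_e^0$ on $K_e$. That settles the case $y\in K_\ell$.

For any other $y\notin\Sat(\Delta)$, the sets $\ell^+$ and $\ell'^+$ are disjoint. Let $e=[v,w]$ be the edge that leaves $\ell$ toward $\ell'$, with $v\in\ell$. Then $w\notin\ell'$. By Lemma~\ref{L:proj}(4), $\Pi_T(\CN(y))$ lies near one $A_w$--orbit in $E_e$. Since $\ell\notin\sigma_w$, we have $A_w\subset\ker\chi^\ell_e$. So $\rho(\CN(y))$ is bounded by Proposition~\ref{P:lines}(2).

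\emph{Tree type.} If $\sigma\subset\sigma_e$, then $\rho(E_e)$ lies near the simplex $\sigma_e\smallsetminus\sigma$. This is because $\Gamma_e^0$ fixes that simplex and acts coboundedly on $E_e$.

Let $y\notin\Sat(\Delta)$, so that $\ell'\notin\sigma$, and let $\ell'\in\sigma_f$. Let $e$ be the edge whose midpoint is the point of $T_\sigma^+$ closest to the midpoint of $f$. Then $\Pi_T(E_f)$ lies near $E_e$, either because $e=f$ or by Lemma~\ref{L:proj}(4). If $\ell'\in\Lk(\sigma)$, then $\ell'\in\sigma_e$, so $\rho(E_f)$ is near $y$. If $\ell'\notin\Lk(\sigma)$, then $e$ does not depend on $f$, so $\rho(\CN(y))$ is bounded.
\end{proof}

\subsection{Final proof}

\begin{proof}[Proof of Theorem~\ref{T:structure}]
We check the hypotheses of Theorem~\ref{T:criterion}, with $\delta\geq3$. The conditions on the action have been verified. Condition (C2) follows from Lemmas~\ref{L:links} and~\ref{L:retract}, with uniform constants because there are finitely many orbits of links.

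(C1). A link meets each cone in one of four ways, so boundedly many links lie over a given simplex of $\CA$. This bounds the initial part of a chain, consisting of the links that lie over simplices. The next link contains vertices over two non-adjacent axes. From that point on, the simplices whose links occur in the chain lie over the common neighbors of these two axes. Those neighbors span a simplex, so again only boundedly many links occur.

(C3). Let $\Delta,\Delta'$ lie over $\sigma,\sigma'$, and suppose $I=\Lk(\Delta)\cap\Lk(\Delta')\neq\emptyset$. If $\sigma\cup\sigma'$ is a simplex, call it $\tau$. Otherwise $T_\sigma^+$ and $T_{\sigma'}^+$ are disjoint subtrees of one tree. In that case let $\tau=\sigma_e$, where the midpoint of $e$ is the point of $T^+_{\sigma'}$ closest to $T^+_\sigma$; then $I$ lies over $\tau$. In both cases $\sigma'\subset\tau$, and $I$ is the join of the preimage of $\Lk(\tau)$ with its parts $I_\ell$ over the axes $\ell\in\tau$.

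Each $I_\ell$ is empty, $\{\ell\}$, $K_\ell^{(0)}$, or the whole cone, and it lies in the link of $\Delta'_\ell$ within that cone. In the first three cases, enlarge $\Delta'_\ell$ to a nonempty simplex of the cone whose link there is $I_\ell$. In the last case $\Delta'_\ell$ is empty, and we enlarge it to $\{\ell\}$. This gives $\Delta''\supset\Delta'$ with $I=\Lk(\Delta'')\star\Psi$, where $\Psi$ is a possibly empty simplex of apexes. A link $\Lk(\Omega)\subset I$ that meets $\Psi$ is a cone, so $\diam\C(\Omega)\le2$. Every other link in $I$ lies in $\Lk(\Delta'')$.

(C4). We may assume $\Delta\neq\emptyset$. The two vertices $y,y'$ then belong to the same tree, so the relevant edge of $\CW$ has type (W1) or (W2). Since $y,y'$ are not adjacent in $\CX$, each lies in only one of the two maximal simplices.

For (W1), $y$ and $y'$ are adjacent vertices of some $K_\ell$. Extend $\Delta\star y$ to a maximal simplex, and replace $y$ by $y'$ to obtain the second simplex. For (W2), with flip $(p,p')$ at $u$, we have $y\in\{\ell(u,e),p\}$ and $y'\in\{\ell(u,e'),p'\}$. The common neighbors of these two axes are the members of $\sigma_u$, so $\Delta$ lies over $\sigma_u$. Choose $\mathbf q\in\prod_{\ell\in\sigma_u}K_\ell$ extending the coordinates that occur in $\Delta$. Then $(\mathbf q,p)$ and $(\mathbf q,p')$ are the required simplices.

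So $\Gamma$ is an HHG, and Lemma~\ref{L:links} describes its hyperbolic spaces.
\end{proof}

\section{Branching and median cones}\label{S:median}

In this section $G$ is any PGF group, and $P$ is a cone vertex with $A_P$ of rank $k$. We show that in a median asymptotic cone, the flats coming from the edges of $T_P$ are locally finite unions of convex boxes. Their intersections must then point in coordinate directions, and this excludes branching.

\subsection{Flats}

Let $\CK$ be an asymptotic cone of $E$. By homogeneity we may use a constant basepoint. For an edge $e$ of $T_P$, let $F_e\subset\CK$ be the ultralimit of $E_e$. By Lemma~\ref{L:proj}(1), it is biLipschitz to $\Gamma_e^0\otimes\R\cong\R^{k+1}$, and $\Pi_e$ induces a Lipschitz retraction $\Pi\colon\CK\to F_e$. A \emph{flat} is the image of some $F_e$ under an isometry of $\CK$ induced by a sequence in $\Gamma$.

\begin{lemma}\label{L:intersect}
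Let $v$ be an endpoint of $e$, and identify $V$ with $A_v\otimes\R\subset F_e$. Let $Z\subset\CG$ be a connected subgraph containing the image of $v$. For each $y\in F_e$ there is a flat $F'$ with $F_e\cap F'=y+V_Z$.
\end{lemma}

\begin{proof}
Sequences in $\Gamma^0_e$ induce all translations of $F_e$, so we may assume $y=0$. Each edge of $\CG$ at the image of a vertex has infinitely many lifts at that vertex. So there is a geodesic edge path $e=e_0,e_1,\dots,e_r$, with $v=e_0\cap e_1$, such that $e_1,\dots,e_{r-1}$ project onto the edge set of $Z$. Put $F'=F_{e_r}$. If $a\in A_P\cap V_Z$, then $a_v$ fixes all these edges by \eqref{E:groups}. Hence $V_Z\subset F_e\cap F'$.

For the converse, fix $o\in E_e$, and let $x\in E_e$ be within $s\geq1$ of $E_{e_r}$. Apply $\Pi_e$ and Lemma~\ref{L:proj}(1),(4). This shows that $x$ is within $O(s)$ of $a_vo$ for some $a\in A_P$.

For $0<j<r$, write $e_j=[w,w']$. The same lemma shows that $\Pi_{e_j}(a_vo)$ is within $O(s)$ of a fixed $A_w$--orbit and of a fixed $A_{w'}$--orbit in $E_{e_j}$. Since $E_{e_j}$ is an undistorted copy of $\Z^{k+1}$, this point is within $O(s)$ of a fixed orbit of $A_w\cap A_{w'}$. The map $\Pi_{e_j}$ does not change the $G$--coordinate of $a_vo$. So $|n_{e_j}(a)|=O(s)$ by \eqref{E:groups}. Therefore $a$ is within $O(s)$ of $V_Z$, and in the limit $F_e\cap F'\subset V_Z$.
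\end{proof}

The next lemma takes the place of top-dimensionality.

\begin{lemma}\label{L:null}
Every point of $\CK\smallsetminus F_e$ has a neighborhood whose image under $\Pi$ has measure zero in $F_e$.
\end{lemma}

\begin{proof}
Let $x=(g,\theta)\in E$, and suppose that $R=d(x,E_e)$ is large. We show that $\Pi_e$ maps the ball of radius $R/10$ about $x$ near one of the sets
\[\{\pr_P(g)\}\times\Theta_e\qquad\text{or}\qquad P\times\{\gate_e\theta\}.\]
Ultralimits of sets of the first kind are lines, and ultralimits of sets of the second kind are Lipschitz images of $\R^k$. Both are null in $\R^{k+1}$, so the lemma will follow.

If $d(g,P)>R/5$ in $G$, then the first alternative holds by (R3). Suppose instead that $d(g,P)\le R/5$. Let $x'=(g',\theta')$ be in the ball, and put $h=\pr_P(g')$ and $\eta=m(\theta,\theta',\gate_e\theta)$. By (R3), $d(g',h)\le3R/10+O(1)$. The map $(b,\zeta)\mapsto(b,m(\zeta,\theta,\eta))$ is $1$--Lipschitz on $E$, fixes $x$, and sends $x'$ to $(g',\eta)$. Therefore
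\[d(x,(h,\eta))\le R/10+3R/10+O(1).\]
Since $(h,\gate_e\theta)\in E_e$ and $R$ is large, it follows that $\nu_h(\eta,\gate_e\theta)>C_0$.

A wall of $W(\eta,\gate_e\theta)$ separates $\{\theta,\theta'\}$ from $\{\gate_e\theta,\gate_e\theta'\}$. A wall of $W(\gate_e\theta,\gate_e\theta')$ separates $\{\theta,\gate_e\theta\}$ from $\{\theta',\gate_e\theta'\}$. So walls of these two kinds cross, and (O3) gives $\nu_h(\gate_e\theta,\gate_e\theta')\le C_0$. Thus $\Pi_e(x')$ is near $(h,\gate_e\theta)$.
\end{proof}

\begin{corollary}\label{C:stable}
For each flat $F$ there is $C$ with the following property. Let $D\subset F$ be compact, and let $f\colon D\to\CK$ be continuous and move each point by at most $\varepsilon$. Then $f(D)$ contains every $y\in F$ with $d(y,F\smallsetminus D)>C\varepsilon$.
\end{corollary}

\begin{proof}
We may assume $F=F_e$. The map $\Pi f\colon D\to F\cong\R^{k+1}$ moves points by $O(\varepsilon)$. By Brouwer's theorem, for suitable $C$ its image contains the open set $O$ of points $y$ as in the statement. The set $f(D)\smallsetminus F$ is separable, so its image under $\Pi$ is null by Lemma~\ref{L:null}. Hence almost every point of $O$ lies in $f(D)$. Since $f(D)$ is closed, it contains $O$.
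\end{proof}

\subsection{Cubulating the flats}

Now suppose that $\CK$ has a biLipschitz equivalent median metric, and use that metric. Corollary~\ref{C:stable} remains valid. The space is complete and connected, hence geodesic. Write $[p,q]$ for the median interval, which is the union of all geodesics from $p$ to $q$. A \emph{box} is a subset isometric to an $\ell^1$--product of nondegenerate compact intervals. We use two standard facts about complete geodesic median spaces; see \cite{Bow16} and \cite[\S3]{Bow18}.

\begin{enumerate}[(M1)]
\item Every finite set is contained in the vertex set of an isometrically embedded finite CAT(0) cube complex, with an $\ell^1$--metric in which the cells are boxes.
\item Let $p$ be a corner of a box, with edges $I_j$ running from $p$ to corners $p_j$. Then the convex hull of the box is the $\ell^1$--product $\prod_j[p,p_j]$, and the box is the subset $\prod_jI_j$.
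\end{enumerate}

\begin{lemma}\label{L:boxes}
Each point $y$ of a flat $F$ has a neighborhood in $F$ that is a finite union of $(k+1)$--dimensional boxes, each convex in $\CK$.
\end{lemma}

\begin{proof}
Triangulate a closed ball $D\subset F$ about $y$ very finely, and let $\Upsilon$ be a complex as in (M1) for the vertices of the triangulation. The convex hull in $\Upsilon$ of the vertices of a simplex is a contractible subcomplex. Its diameter is comparable to that of this vertex set, since each hyperplane crossing the hull separates two of the vertices. By induction on dimension, we can map each $j$--simplex into the $j$--skeleton of its hull, fixing the vertices. This gives a map $D\to\Upsilon^{(k+1)}$ that is close to the inclusion. By Corollary~\ref{C:stable}, $\Upsilon^{(k+1)}$ contains $F\cap B(y,s)$ for some $s>0$.

Subdivide $\Upsilon$ so that its cells have diameter less than $s/2$. Suppose that an open $(k+1)$--cell meets $F\cap B(y,s/2)$. Its intersection with $F$ is open in $F$, so it is open in the cell by invariance of domain. It is also closed in the cell. Hence the closed cell lies in $F$. The $k$--skeleton contains no open subset of $F$, so these finitely many closed cells cover $F\cap B(y,s/2)$.

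It remains to show that such a cell $D'=\prod_jI_j$ is convex. By (M2), it suffices to show that each $I_j$ is convex; we treat $I_1$. Let $q,q'$ lie in a very small neighborhood of an interior point of $I_1$. Replace the subarc of $I_1$ between them by any geodesic from $q$ to $q'$, obtaining a geodesic $I_1'\subset[p,p_1]$. The natural map
\[D'\to I_1'\times I_2\times\dots\times I_{k+1}\subset\CK\]
moves points by at most $2d(q,q')$. By Corollary~\ref{C:stable}, its image contains the product of the old subarc with the midpoints of the other factors. So $I_1'=I_1$. Thus the interior of $I_1$ is locally convex.

Now let $q,q'$ be any interior points of $I_1$, and let $z\in[q,q']$. On a short convex subarc, the distance to $z$ is a constant plus the distance to the gate of $z$. So $t\mapsto d(t,z)$ is a convex function with slopes $\pm1$ on the subarc from $q$ to $q'$. It therefore has the form $d(t,t_0)+c$ with $t_0$ in that subarc. The equality $d(q,z)+d(z,q')=d(q,q')$ forces $c=0$, so $z=t_0\in I_1$. Hence the interior of $I_1$ is convex, and so is its closure.
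\end{proof}

\subsection{The classification}

\begin{proposition}\label{P:necessary}
If some asymptotic cone of $\Gamma$ is biLipschitz to a median metric space, then every peripheral subgroup of $G$ is unbranched.
\end{proposition}

\begin{proof}
Suppose that $Z,c_1,c_2,c_3$ witness the branching of $G_P$. Choose a vertex $v\in T_P$ over $Z$ and an edge $e$ at $v$. By Lemma~\ref{L:boxes}, the flat $F_e$ contains a convex $(k+1)$--dimensional box $D$, whose interior is open in $F_e$.

The box coordinates define a biLipschitz map $\iota$ from this open subset of $\Gamma_e^0\otimes\R$ to $\R^{k+1}$. By Rademacher's theorem, $\iota$ is differentiable at some point $y$. Its derivative $\Phi$ there is invertible, because $\iota$ is biLipschitz.

Let $Z'$ be any of the subgraphs $Z$ and $Z\cup c_j$. By Lemma~\ref{L:intersect}, $y+V_{Z'}=F_e\cap F'$ for some flat $F'$. Near $y$, the flat $F'$ is a finite union of convex boxes. Each of these meets $D$ in a closed convex subset of $D$, which is a product of possibly degenerate subintervals. These products lie in $y+V_{Z'}$, so they have dimension at most $\dim V_{Z'}$. Consequently, near $y$, the map $\iota-\iota(y)$ carries $y+V_{Z'}$ into a finite union of coordinate subspaces of dimension at most $\dim V_{Z'}$. The linear subspace $\Phi(V_{Z'})$ lies in the same union, so it is a coordinate subspace.

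The three spaces $\Phi(V_{Z\cup c_j})$ are therefore distinct coordinate hyperplanes of the coordinate subspace $\Phi(V_Z)$. Their intersection has codimension three in $\Phi(V_Z)$. But the $n_{c_j}$ span a two-dimensional space on $V_Z$, so the codimension is two. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Theorem~\ref{T:structure} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) holds by definition. Hierarchically hyperbolic spaces are coarse median of finite rank \cite[Theorem 7.3]{BHS}, which gives (3)$\Rightarrow$(4). The asymptotic cones of a geodesic coarse median space of finite rank are biLipschitz to median metric spaces \cite[Theorem 6.9]{Bow18}, which gives (4)$\Rightarrow$(5). Finally, Proposition~\ref{P:necessary} gives (5)$\Rightarrow$(1).
\end{proof}

\end{document}
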